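# Exact multiplicity of boundary spikes at degenerate critical points of the mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the single boundary peak solutions of the Lin–Ni–Takagi problem that concentrate at a degenerate critical point of the mean curvature. Grossi and Neves did this at flat points with a homogeneous leading term. We remove both flatness and homogeneity. At any critical point of finite type, the number of solutions equals the number of formal solutions of a universal system, provided these are simple. This proviso holds for almost every member of an explicit family of perturbations of arbitrarily high order. Without it, the number of solutions is at most the Milnor number, and this bound is sharp for $N\ge3$. In an analytic planar domain with no circular boundary component, the total number of solutions equals the number of local extrema of the curvature.

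## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded $C^\infty$ domain, and put $n=N-1$. Let $p>1$, with $p<\frac{N+2}{N-2}$ if $N\ge3$. We study
$$-\varepsilon^2\Delta u+u=u^p,\quad u>0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega. \tag{1}$$
Let $U$ be the positive radial $H^1$ solution of $-\Delta U+U=U^p$ in $\mathbb R^N$, and fix $\Lambda>\frac12\|U\|_{H^1}^2$. As in [GN], let $\mathcal S_\varepsilon$ be the set of solutions of (1) that satisfy $\varepsilon^{-N}\int_\Omega(\varepsilon^2|\nabla u|^2+u^2)\le\Lambda$ and have exactly one local maximum point in $\overline\Omega$, which lies on $\partial\Omega$. This point is the *peak*.

Let $A$ be the second fundamental form of $\partial\Omega$, positive for a ball, and let $H=\operatorname{tr}A$. For an isolated critical point $P$ of $H$, fix a closed ball about $P$ containing no other critical point, and set
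$$\mathcal N_\varepsilon(P)=\#\{u\in\mathcal S_\varepsilon:\text{ the peak of }u\text{ lies in this ball}\}.$$
Near $P$ we write $\Omega=\{x_N>\psi(x)\}$, with $x\in\mathbb R^n$, $\psi(0)=0$ and $\nabla\psi(0)=0$. We use $x$ as a coordinate on $\partial\Omega$. Finally, put
$$e=\tfrac12|\nabla U|^2+\tfrac12U^2-\tfrac1{p+1}U^{p+1}.$$

### Previous results

Ni and Takagi [NT1, NT2] showed that least energy solutions concentrate at maxima of $H$. Existence at topologically stable critical points is proved in [Li, dPFW]. Wei and Winter [WW] expanded the energy of a spike to order $\varepsilon^2$, and Wei, Winter and Yeung [WWY] went one order further for $N=2$. To my knowledge, the best exact counts are the following two.

* **Wei [W].** If $P$ is a nondegenerate critical point of $H$, then $\mathcal N_\varepsilon(P)=1$ for small $\varepsilon$.
* **Grossi–Neves [GN, Theorem 1.3].** Suppose $\psi=Q+{}$higher order terms, with $Q$ homogeneous of degree at least 4. (Being smooth, $Q$ is a polynomial.) Put
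$$\mathcal L_Q(y)=\int_{\mathbb R^n}e(y',0)\,\nabla Q(y+y')\,dy'.$$
Each stable zero of $\mathcal L_Q$ gives a solution. If $\nabla\Delta Q\ne0$ away from $0$ and all zeros of $\mathcal L_Q$ are nondegenerate, then $\mathcal N_\varepsilon(P)=\#\mathcal L_Q^{-1}(0)$ for small $\varepsilon$.

The second theorem requires $A(P)=0$, so it applies at no point of a positively curved boundary. Its exact count also excludes every point where $D^2H(P)$ is degenerate but nonzero.

### New results

The counts rest on a reduction that is smooth up to $\varepsilon=0$, although $u\mapsto u_+^p$ is not smooth.

**Theorem 1.** There are $\varepsilon_0>0$ and $G\in C^\infty([0,\varepsilon_0)\times\partial\Omega)$, invariant under the isometries of $\Omega$, with the following properties.

(i) For $0<\varepsilon<\varepsilon_0$ there is a bijection $\xi\mapsto u_{\varepsilon,\xi}$ from the critical points of $G(\varepsilon,\cdot)$ onto $\mathcal S_\varepsilon$. The peak of $u_{\varepsilon,\xi}$ is $\xi+o(\varepsilon)$. The linearization of (1) at $u_{\varepsilon,\xi}$ is invertible if and only if $\xi$ is nondegenerate.

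(ii) In the Taylor expansion $G\sim\sum\varepsilon^jG_j$, each $G_j(\xi)$ is a universal polynomial in the Taylor coefficients of $\partial\Omega$ at $\xi$. It is computed from finitely many linear problems on a half-space. Moreover,
$$G_0=H,\qquad G_1=\alpha H^2+\beta|A|^2,$$
where $\alpha,\beta$ are constants and $\beta>0$ if $N\ge3$.

Let $\hat G\in\mathbb R[[\varepsilon,x]]$ be the Taylor series of $G$ at $(0,P)$. It depends only on the Taylor series of $\psi$. A **formal peak** is a real formal Puiseux series $\hat x\in\bigcup_{s\ge1}\mathbb R[[\varepsilon^{1/s}]]^n$, without constant term, such that
$$\nabla_x\hat G(\varepsilon,\hat x)=0.$$
It is **simple** if $\det D_x^2\hat G(\varepsilon,\hat x)$ is not the zero series. Let $\Xi(P)$ be the set of formal peaks.

A critical point $P$ has **finite type** if $|\nabla H(x)|\ge c|x|^a$ near $0$, for some $c>0$ and $a\in\mathbb N$. By Łojasiewicz's inequality, every isolated critical point on an analytic boundary has finite type.

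**Theorem 2 (exact multiplicity).** Let $P$ have finite type.

(i) $\liminf_{\varepsilon\to0}\mathcal N_\varepsilon(P)$ is at least the number of simple formal peaks.

(ii) If all formal peaks are simple, then $\Xi(P)$ is finite and
$$\mathcal N_\varepsilon(P)=\#\Xi(P)\qquad\text{for all small }\varepsilon .$$
These solutions are nondegenerate. Their number is determined by a finite jet of $\partial\Omega$ at $P$.

(iii) Let $k$ be any integer with $2k>a$, and replace $\psi$ near $0$ by $\psi+(t\cdot x)|x|^{2k+2}$. Then $P$ still has finite type, and the hypothesis of (ii) holds for almost every $t\in\mathbb R^n$.

The hypotheses of (ii) exclude no finite jet of the boundary at a critical point (Remark 12). Also, "finite type" cannot be weakened to "isolated" (Remark 13).

In the next two situations the count is explicit.

**Theorem 3.** (a) Let $\psi=\psi_0+Q+O(|x|^{m+3})$, where the graph of $\psi_0$ is a piece of a hyperplane, a sphere or a round cylinder, and $Q$ is a homogeneous polynomial of degree $m+2\ge4$. Each stable zero $y$ of $\mathcal L_Q$, in the sense of [GN], gives a solution with peak at $x=\varepsilon(y+o(1))$. If $\nabla\Delta Q\neq0$ away from $0$ and all zeros of $\mathcal L_Q$ are nondegenerate, then $\mathcal N_\varepsilon(P)=\#\mathcal L_Q^{-1}(0)$ for small $\varepsilon$.

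(b) Let $N\ge3$ and let $P$ be degenerate. By the splitting lemma, choose coordinates $(w,z)$ centred at $P$ in which $H=H(P)+f(w)+B(z)$, where $f=O(|w|^3)$ and $B$ is a nondegenerate quadratic form. The variable $z$ may be absent. Suppose $f=h+O(|w|^{m+1})$, with $h$ homogeneous of degree $m\ge3$ and $\nabla h\ne0$ away from $0$. Put $v=\nabla_w|A|^2(P)$. If $-v$ is a regular value of $\nabla h$, then for small $\varepsilon$
$$\mathcal N_\varepsilon(P)=\#\{y:\nabla h(y)=-v\}.$$
The peaks lie at $w=(\beta\varepsilon)^{1/(m-1)}(y+o(1))$, $z=O(\varepsilon)$.

The Grossi–Neves theorem is the case $\psi_0=0$ of (a). Part (b) is a different regime: the peaks lie at distance much larger than $\varepsilon$ from $P$, and the count does not depend on $p$. For example, let $h=bw^m$ with $w\in\mathbb R$, and let $v\ne0$. For even $m$ there is exactly one solution. For odd $m$ there are two if $bv<0$ and none if $bv>0$.

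**Corollary 4.** Let $N=2$, and let $H-H(P)$ vanish at $P$ to finite order $m\ge2$. For small $\varepsilon$, $\mathcal N_\varepsilon(P)=1$ if $m$ is even and $\mathcal N_\varepsilon(P)=0$ if $m$ is odd. If $\partial\Omega$ is analytic and has no circular component, then for small $\varepsilon$
$$\#\mathcal S_\varepsilon=\#\{\text{local extrema of the curvature of }\partial\Omega\}.$$

For $m>2$, the local statement was known when $H(P)=0$ [GN, Theorem 7.3].

When some formal peak is not simple we give no exact formula, but the following bound still applies. Let $\mu=\dim\mathbb R[[x]]/(\partial_1H,\dots,\partial_nH)$ be the Milnor number of $H$ at $P$.

**Theorem 5.** If $\mu<\infty$, then $\mathcal N_\varepsilon(P)\le\mu$ for small $\varepsilon$.

Conversely, let $N\ge3$, $\mu\ge2$ and $0\le l\le\mu$, with $l\equiv\mu\pmod 2$. There is a convex domain with positive principal curvatures and a point $P$ of Milnor number $\mu$ such that $\mathcal N_\varepsilon(P)=l$ for all small $\varepsilon$. For odd $\mu$, $P$ can be a strict local maximum of $H$.

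The Lyapunov–Schmidt scheme below is classical; see [Li, W, GN]. A reduced function defined on a whole manifold was used for constant mean curvature spheres by Pacard and Xu [PX]. The form of $G_1$ and the sign of $\beta$ correspond to the expansion in [WW], and we include a short proof. The main new analytic step is Section 3.

## 2. The reduction

We use the following standard facts (see [K, NT2]). The function $U$ is the only positive $H^1$ solution up to translation. It satisfies $U'<0$ for $r>0$, $D^2U(0)<0$, $U(r)\sim cr^{-n/2}\exp(-r)$ and $|\partial^\gamma U|\le C_\gamma U$. The operator $L=-\Delta+1-pU^{p-1}$ has exactly one negative eigenvalue, which is simple with a radial eigenfunction. The bounded solutions of $Lv=0$ are spanned by the $\partial_iU$.

Write $U_{\varepsilon,\xi}=U((\cdot-\xi)/\varepsilon)$, $\langle f_1,f_2\rangle=\varepsilon^{-N}\int_\Omega f_1f_2$, and
$$J_\varepsilon(u)=\varepsilon^{-N}\int_\Omega\Big(\frac{\varepsilon^2}2|\nabla u|^2+\frac{u^2}2-\frac{u_+^{p+1}}{p+1}\Big).$$
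All estimates are uniform in $\xi\in\partial\Omega$.

### Coordinates

Choose an orthonormal tangent frame at $\xi$, locally smooth in $\xi$. Write $\partial\Omega$ as the graph of $\psi_\xi$ over its tangent plane at $\xi$, with inner unit normal $\mathbf n$. In the Euclidean coordinates given by this frame, put
$$\Theta_\xi(z)=(z',\psi_\xi(z'))+z_N\mathbf n(z').$$
We give the point $\Theta_\xi(\varepsilon y)$ the coordinates $y\in\overline{\mathbb R^N_+}$.

In these coordinates $\varepsilon^2\Delta$ becomes $\Delta_g$, where $g=dy_N^2+\sum_{a,b\le n}g_{ab}\,dy_ady_b$. The $g_{ab}$ are smooth functions of $(\xi,\varepsilon y)$, equal to $\delta_{ab}$ at $y=0$. The Neumann condition becomes $\partial_Nu=0$. Let $\omega=\sqrt{\det g}$.

Fix once and for all a radial $\chi\in C_c^\infty(B_1)$ with $\chi\ge0$ and $\chi\not\equiv0$. Put $Z_i=\omega^{-1}\chi(y)y_i$ for $i\le n$. Then, for $i,j\le n$,
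$$\langle u,Z_i\rangle=\int_{\mathbb R^N_+}u\chi y_i\,dy,\qquad \int_{\mathbb R^N_+}\chi y_i\,\partial_jU=-\sigma\delta_{ij},\quad\sigma>0. \tag{2}$$

The first lemma goes back to [NT1].

**Lemma 6.** Let $u$ solve (1) along a sequence $\varepsilon\to0$.

(a) If $u\in\mathcal S_\varepsilon$ has peak $\xi$, then $\|u-U_{\varepsilon,\xi}\|_\infty\to0$.

(b) If $\|u-U_{\varepsilon,\xi}\|_\infty\to0$ for some points $\xi\in\partial\Omega$, then eventually $u\in\mathcal S_\varepsilon$, with peak $\xi+o(\varepsilon)$.

*Proof.* By the Neumann condition, at any local maximum in $\overline\Omega$ we have $\nabla u=0$ and $D^2u\le0$. Hence $u\ge1$ there.

(a) Solutions of (1) are uniformly bounded [LNT]. In the coordinates $y$, a subsequence converges in $C^2_{\rm loc}$ to a positive $H^1$ Neumann solution on the half-space with maximum at $0$. By reflection, the limit is $U$. Since there is no second local maximum, the maximum of $u$ outside $B_{R\varepsilon}(\xi)$ is attained on $\partial B_{R\varepsilon}(\xi)$. It is therefore $U(R)+o(1)$. Now let $R\to\infty$.

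(b) Again $u\to U$ in $C^2_{\rm loc}$. Every local maximum is a critical point with $y$ bounded, and hence $y\to0$. The same holds for a maximum point of $u|_{\partial\Omega}$. Since $u$ is strictly concave in $y$ on a fixed small half-ball, all these points coincide.

We have $\int u=\int u^p$, and $u^{p-1}\le\frac12$ outside $B_{R\varepsilon}(\xi)$ for a fixed $R$. So $\varepsilon^{-N}\int u\le C$. Together with uniform convergence, this gives $\varepsilon^{-N}\int u^{p+1}\to\frac12\int U^{p+1}<\Lambda$. Testing (1) with $u$ gives the energy bound. ∎

**Lemma 7.** There are $\eta,C>0$ such that the following holds for small $\varepsilon$. If $\|V-pU_{\varepsilon,\xi}^{p-1}\|_\infty\le\eta$, $f\in L^\infty(\Omega)$ and $b\in\mathbb R^n$, then
$$(-\varepsilon^2\Delta+1-V)\phi=f+\sum_i\lambda_iZ_i,\qquad\partial_\nu\phi=0,\qquad\langle\phi,Z_i\rangle=b_i$$
has a unique solution $(\phi,\lambda)$, and $\|\phi\|_\infty+|\lambda|\le C(\|f\|_\infty+|b|)$.

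*Proof.* The problem is Fredholm of index zero, so it suffices to prove the estimate. If it fails, there are sequences with $\varepsilon,\eta,\|f\|_\infty,|b|\to0$ and $\|\phi\|_\infty+|\lambda|=1$.

In the coordinates $y$, a subsequence converges locally to a bounded Neumann solution of $L\phi_0=\sum\lambda_i^0\chi y_i$ with $\int\phi_0\chi y_i=0$. Testing with $\partial_jU$ and using (2) gives $\lambda^0=0$. By reflection, $\phi_0$ is a combination of $\partial_1U,\dots,\partial_nU$, and (2) gives $\phi_0=0$.

Thus $\|V\phi\|_\infty\to0$. The maximum principle now gives $\|\phi\|_\infty\le\|V\phi+f+\sum\lambda_iZ_i\|_\infty\to0$, a contradiction. ∎

We next solve the projected problem
$$-\varepsilon^2\Delta u+u-u_+^p=\sum_i\lambda_iZ_i,\qquad\partial_\nu u=0,\qquad\langle u,Z_i\rangle=0. \tag{3}$$

### The formal solution

Let $\mathcal D$ be the space of smooth functions on $\overline{\mathbb R^N_+}$ whose derivatives of all orders are $O(\exp(-\theta|y|))$ for every $\theta<1$. It is closed under differentiation and under multiplication by polynomials. The bounds on $U$ give
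$$U^{s-k}f_1\cdots f_k\in\mathcal D\qquad(s\ge1,\ f_1,\dots,f_k\in\mathcal D). \tag{4}$$

For each $f\in\mathcal D$ there is a unique $(v,\lambda)\in\mathcal D\times\mathbb R^n$ with
$$Lv=f+\sum_i\lambda_i\chi y_i,\qquad\partial_Nv|_{y_N=0}=0,\qquad\int v\chi y_i=0. \tag{5}$$
Indeed, by (2) exactly one $\lambda$ makes the right side orthogonal to $\partial_1U,\dots,\partial_nU$. Reflect evenly, apply the Fredholm alternative, and add a kernel element to meet the constraints. Comparison with $\exp(-\theta|y|)$ and Schauder estimates give $v\in\mathcal D$.

Insert $\hat u=U+\sum_{j\ge1}\varepsilon^ju_j$ and $\hat\lambda=\sum_{j\ge1}\varepsilon^j\lambda^{(j)}$ into (3), written in the coordinates $y$, and expand in $\varepsilon$. By (4), the equation of order $j$ has the form (5), with $f$ determined by lower orders. This defines $u_j\in\mathcal D$ and $\lambda^{(j)}$ uniquely.

Give $\partial^\gamma\psi_\xi(0)$, $|\gamma|\ge2$, the *weight* $|\gamma|-1$. The metric $g$ is obtained by applying the construction of $\Theta$ to $\psi^\varepsilon(y')=\varepsilon^{-1}\psi_\xi(\varepsilon y')$. By induction, $u_j$ is a universal polynomial of weight $j$ in these derivatives, with coefficients in $\mathcal D$.

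Put $k_p=\frac12-\frac1{p+1}$, and define
$$\sum_j\varepsilon^j\Phi_j(\xi)=k_p\int_{\mathbb R^N_+}\hat u^{p+1}\omega\,dy=J_\varepsilon(\hat u). \tag{6}$$
Here the integrals are taken term by term, and the second equality follows by testing the equation with $\hat u$. Each $\Phi_j$ is a universal polynomial of weight $j$. By uniqueness in (5), it does not depend on the frame.

### The true solution

**Lemma 8.** There is $\eta_1>0$ such that, for small $\varepsilon$, problem (3) has exactly one solution $(u_{\varepsilon,\xi},\lambda)$ with $\|u_{\varepsilon,\xi}-U_{\varepsilon,\xi}\|_\infty\le\eta_1$. This norm and $|\lambda|$ tend to $0$ with $\varepsilon$. The function $u_{\varepsilon,\xi}$ is positive on $\overline\Omega$ and smooth in $(\varepsilon,\xi)$ for $\varepsilon>0$. For every $M$,
$$\Phi(\varepsilon,\xi):=J_\varepsilon(u_{\varepsilon,\xi})=k_p\varepsilon^{-N}\int_\Omega u_{\varepsilon,\xi}^{p+1}=\sum_{j\le M}\varepsilon^j\Phi_j(\xi)+O(\varepsilon^{M+1}). \tag{7}$$

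*Proof.* Let $\zeta$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $u_0=U$ and $R=2(M+1)|\log\varepsilon|$, put
$$w_M=\zeta(|y|/R)\sum_{j\le M}\varepsilon^ju_j.$$
This function satisfies the boundary condition and the constraints in (3) exactly. Also $\|w_M-U_{\varepsilon,\xi}\|_\infty\to0$.

For every $\delta>0$ we have $|u_j|/U\le C_\delta\exp(\delta|y|)$. Hence, for small $\varepsilon$, the sum $\sum_{j\le M}t^ju_j$ lies between $U/2$ and $2U$ whenever $|y|\le2R$ and $0\le t\le\varepsilon$. So Taylor's formula in $\varepsilon$ applies to the equation and to the integrand in (6), with remainder $O(\varepsilon^{M+1}\exp(-|y|/2))$. The cutoff contributes $O(\exp(-R/2))=O(\varepsilon^{M+1})$. Thus $w_M$, with the truncated multipliers, solves (3) up to an error $O(\varepsilon^{M+1})$ in $L^\infty$, and
$$k_p\varepsilon^{-N}\int_\Omega w_M^{p+1}=\sum_{j\le M}\varepsilon^j\Phi_j+O(\varepsilon^{M+1}).$$

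Since $t\mapsto t_+^p$ is $C^1$, Lemma 7 and the contraction principle give a solution $u=w_0+O(\varepsilon)$, $\lambda=O(\varepsilon)$. Apply Lemma 7 to differences, with $V$ a difference quotient of $t_+^p$. This gives uniqueness, and also $\|u-w_M\|_\infty=O(\varepsilon^{M+1})$ for every $M$. Testing (3) with $u$ gives the middle equality in (7), and comparison with $w_{M+N}$ gives the last one.

We have $u\ge c>0$ on $|y|\le1$, which contains the supports of the $Z_i$. Testing with $u_-$ gives $u\ge0$. The strong maximum principle and Hopf's lemma then give $u>0$ on $\overline\Omega$. The nonlinearity is therefore smooth near $u$. The implicit function theorem in Hölder spaces, with Lemma 7, gives smooth dependence on the parameters. ∎

By uniqueness, $\Phi$ is independent of the frames and invariant under the isometries of $\Omega$.

**Lemma 9.** Theorem 1(i) holds with $\Phi$ in place of $G$.

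*Proof.* Move the base point to $\xi(t)=\Theta_\xi(\varepsilon t,0)$, where $t\in\mathbb R^n$ and $|t|\le1$. The new coordinates are $y-(t,0)+O(\varepsilon)$, with all derivatives, on bounded sets. So if $\|u-U_{\varepsilon,\xi}\|_\infty\to0$, then
$$\langle u,Z_{i,\xi(t)}\rangle\longrightarrow\int_{\mathbb R^N_+}U(y+(t,0))\chi y_i\,dy\quad\text{in }C^1(\{|t|\le1\}). \tag{8}$$
The limit vanishes at $t=0$ and has Jacobian $-\sigma I$ there. Hence the left side, as a vector, has exactly one zero in a fixed small ball, and this zero tends to $0$.

Let $\phi_j=\partial_{t_j}u_{\varepsilon,\xi(t)}|_{t=0}$. Differentiating the constraints and using (8), we get
$$\langle\phi_j,Z_i\rangle=\sigma\delta_{ij}+o(1),\qquad\partial_{t_j}\Phi=\sum_i\lambda_i\langle\phi_j,Z_i\rangle. \tag{9}$$
So $\xi$ is critical if and only if $\lambda=0$. In that case $u_{\varepsilon,\xi}\in\mathcal S_\varepsilon$, with peak $\xi+o(\varepsilon)$, by Lemma 6(b).

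Conversely, let $u\in\mathcal S_\varepsilon$. By Lemma 6(a) and (8), $u$ satisfies the constraints at some $\xi$ within $o(\varepsilon)$ of its peak. Lemma 8 gives $u=u_{\varepsilon,\xi}$ and $\lambda=0$. If also $u=u_{\varepsilon,\xi'}$, then $|\xi-\xi'|=o(\varepsilon)$. Uniqueness of the zero in (8) gives $\xi=\xi'$.

Finally, let $\xi$ be critical and let $\mathcal A$ be the linearized operator. Then $\mathcal A\phi_j=\sum_i(\partial_{t_j}\lambda_i)Z_i$. If $\mathcal A\phi=0$, use (9) to choose $b$ such that $\phi-\sum b_j\phi_j$ is orthogonal to all $Z_i$. Lemma 7 gives $\phi=\sum b_j\phi_j$ and $(D_t\lambda)b=0$. Conversely, each $b\in\ker D_t\lambda$ gives an element of $\ker\mathcal A$. Hence $\ker\mathcal A\cong\ker D_t\lambda$, which equals $\ker D_t^2\Phi$ by (9). ∎

## 3. Smoothness up to $\varepsilon=0$

High derivatives of $u^p$ contain negative powers of $u$, and $u$ is exponentially small away from its peak. We control these terms by using powers of $u$ itself as barriers.

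**Proposition 10.** $\Phi$ extends to a $C^\infty$ function on $[0,\varepsilon_0)\times\partial\Omega$, with Taylor series $\sum\varepsilon^j\Phi_j$.

*Proof.* Write $u=u_{\varepsilon,\xi}$. Let $\partial^\gamma$ denote a derivative in $(\varepsilon,\xi)$ at a fixed point of $\overline\Omega$, with $\xi$ in one of finitely many charts. We claim that for all $\gamma$ and all $\theta\in(0,1)$,
$$\varepsilon^{|\gamma|}|\partial^\gamma u|\le C_{\gamma,\theta}\,u^\theta,\qquad\varepsilon^{|\gamma|}|\partial^\gamma\lambda|\le C_\gamma. \tag{10}$$
This is clear for $\gamma=0$. Assume it for all lower orders and all $\theta$.

Divide the equation in (3) by $\varepsilon^2$ and apply $\varepsilon^{2+|\gamma|}\partial^\gamma$. The function $\phi=\varepsilon^{|\gamma|}\partial^\gamma u$ satisfies
$$\mathcal A\phi:=(-\varepsilon^2\Delta+1-pu^{p-1})\phi=f+\sum_i\varepsilon^{|\gamma|}(\partial^\gamma\lambda_i)Z_i,\qquad\partial_\nu\phi=0.$$
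The functions $\varepsilon^{|\gamma'|}\partial^{\gamma'}Z_i$ are bounded and supported in $|y|\le1$, where $u\ge c$. Differentiating the constraints therefore gives $\langle\phi,Z_i\rangle=O(1)$.

The function $f$ is a combination, with bounded coefficients, of:

* the functions $\varepsilon^{|\gamma'|}\partial^{\gamma'}Z_i$;
* the functions $\varepsilon^{|\gamma'|}\partial^{\gamma'}u$ with $|\gamma'|<|\gamma|$;
* products $u^{p-k}\prod_{i=1}^k\varepsilon^{|\gamma_i|}\partial^{\gamma_i}u$ with all $|\gamma_i|<|\gamma|$.

By induction, each product is at most $Cu^{p-k(1-\theta')}$ in absolute value. This is at most $Cu$ if $\theta'$ is close to $1$. Hence $|f|\le C_\theta u^\theta$ for every $\theta<1$. Lemma 7 now bounds $\|\phi\|_\infty$ and $\varepsilon^{|\gamma|}|\partial^\gamma\lambda|$.

Fix $\theta$. Choose $\delta>0$, independent of $\varepsilon$, so that $p\delta^{p-1}\le(1-\theta)/2$ and the set $\{u<\delta\}$ misses $\{|y|\le1\}$. On this set $u$ satisfies the equation in (1), so
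$$\mathcal Au^\theta=\big(1-\theta-(p-\theta)u^{p-1}\big)u^\theta+\theta(1-\theta)\varepsilon^2u^{\theta-2}|\nabla u|^2\ge\tfrac{1-\theta}2u^\theta.$$
Also $\partial_\nu u^\theta=0$. Take a large constant $K$, independent of $\varepsilon$. Then $\pm\phi-Ku^\theta$ is negative on $\{u\ge\delta\}$. It is a subsolution on $\{u<\delta\}$, where $1-pu^{p-1}>0$. Testing with its positive part gives $|\phi|\le Ku^\theta$. This proves (10).

By (10) and the integral formula in (7), $|\partial^\gamma\Phi|\le C_\gamma\varepsilon^{-N-|\gamma|}$. The remainder $r_M=\Phi-\sum_{j\le M}\varepsilon^j\Phi_j$ satisfies the same bounds, and $r_M=O(\varepsilon^{M+1})$. Rescale a cube of side $\varepsilon/2$ about $(\varepsilon,\xi)$ to unit size, and apply the interpolation inequality $\|r\|_{C^k}\le C\|r\|_{C^0}^{1/2}\|r\|_{C^{2k}}^{1/2}$. This gives
$$|\partial^\gamma r_M|\le C_{M,\gamma}\,\varepsilon^{(M+1-N)/2-|\gamma|}.$$
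Given $k$, take $M>N+2k$. All derivatives of $r_M$ of order at most $k$ then tend to $0$ uniformly as $\varepsilon\to0$. So $\Phi$ is $C^k$ up to $\varepsilon=0$, with the stated expansion. ∎

## 4. The coefficients

### A positive kernel

Let $E(r)=\frac12U'^2-\frac12U^2+\frac1{p+1}U^{p+1}$. Then $E'=-\frac nrU'^2$ and $E(\infty)=0$, so $E>0$. On $\mathbb R^n$ define
$$\rho(y)=\frac1n\int_{|y|}^\infty sE(s)\,ds>0,\qquad C_0=\int\rho,\qquad K_\varepsilon f(x)=\frac1{C_0}\int\rho(y)f(x+\varepsilon y)\,dy.$$
We have $\Delta\rho=-E-\frac rnE'=U'^2-E=e(\cdot,0)$. Therefore
$$\mathcal L_Q=C_0\nabla K_1\Delta Q. \tag{11}$$

The coefficient $\Phi_0=\int_{\mathbb R^N_+}e$ is constant. We define
$$G=\frac{\Phi_0-\Phi}{C_0\varepsilon},\qquad\text{so that}\qquad G_j=-\Phi_{j+1}/C_0.$$
By Proposition 10, $G$ is smooth up to $\varepsilon=0$. By Lemma 9, it satisfies Theorem 1(i).

### Linear terms

We compute the part of (6) that is linear in the derivatives of $\psi_\xi$. Since $U$ is a critical point of the flat energy, only the variation of the metric contributes. To first order, $g_{ab}=\delta_{ab}-2y_N\psi^\varepsilon_{ab}$.

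The tensor $T_{ij}=\partial_iU\,\partial_jU-e\delta_{ij}$ is divergence free, so $\sum_{a,b\le n}\partial_a\partial_bT_{ab}=\partial_N^2T_{NN}$. As a formal series, the linear part is therefore
$$\int_{\mathbb R^N_+}y_N\sum_{a,b\le n}\psi^\varepsilon_{ab}T_{ab}=\int_{\mathbb R^N_+}y_N\psi^\varepsilon\partial_N^2T_{NN}=-\int_{\mathbb R^n}e(y',0)\psi^\varepsilon=-C_0\varepsilon\,(K_\varepsilon\Delta\psi_\xi)(0). \tag{12}$$
In particular, $G_0=H$.

### The coefficient $G_1$

The polynomial $\Phi_2$ has weight 2 and is $O(n)$-invariant. Invariance under $-I$ removes the third derivatives. Hence $G_1=\alpha H^2+\beta|A|^2$.

To find the sign of $\beta$ when $n\ge2$, take $\psi_\xi(y')=\frac12A(y',y')$ with $A\ne0$ and $\operatorname{tr}A=0$. Expand the energy in the coordinates $y$ as $J^0+\varepsilon J^1+\varepsilon^2J^2+\cdots$. Let $\mathfrak q$ be the quadratic form of $L$ on $H^1(\mathbb R^N_+)$. For a series $U+\varepsilon W_1+\cdots$, the coefficient of $\varepsilon^2$ in the energy is
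$$J^2(U)+DJ^1(U)W_1+\tfrac12\mathfrak q(W_1).$$
Evenness in $y'$ gives $\lambda^{(1)}=0$, so $\mathfrak q(u_1,\cdot)+DJ^1(U)=0$. The coefficient above thus equals $\Phi_2+\frac12\mathfrak q(W_1-u_1)$.

Apply this to $U_{\varepsilon,\xi}$, for which $W_1=-y_N\psi_\xi(y')U'(|y|)/|y|$. Up to exponentially small terms, its energy in Cartesian coordinates is $\int_{\{y_N>\varepsilon\psi_\xi(y')\}}e$. This has no $\varepsilon^2$ term, because $e$ is even in $y_N$. Hence
$$\Phi_2=-\tfrac12\mathfrak q(v),\qquad v=W_1-u_1.$$

We have $v\ne0$, since $\partial_NW_1\not\equiv0$ on $y_N=0$. Also, $v$ depends linearly and $O(n)$-equivariantly on $A$. It is therefore even in $y'$, and its integral against a radial function is a multiple of $\operatorname{tr}A=0$. So its even reflection is orthogonal to both the kernel and the negative eigenfunction of $L$. It follows that $\mathfrak q(v)>0$ and $\beta>0$. This completes the proof of Theorem 1. ∎

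### Changing the boundary

Write $\hat G[\psi]$ for the series attached to a germ $\psi$. Let $\mathfrak m$ be the maximal ideal of $\mathbb R[[\varepsilon,x]]$.

**Lemma 11.** Let $\tilde\psi=\psi+Q+O(|x|^{m+3})$, where $Q$ is a homogeneous polynomial of degree $m+2\ge3$. Then
$$\hat G[\tilde\psi]-\hat G[\psi]-K_\varepsilon\Delta Q\in\mathfrak m^{m+1}.$$

*Proof.* At $\xi=(x,\psi(x))$, use the Gram–Schmidt frame. Implicit differentiation expresses $\partial^\gamma\psi_\xi(0)$ as a polynomial in the derivatives of $\psi$ at $x$ of order at least 2, with coefficients smooth in $\nabla\psi(x)$. By scaling, this polynomial has weight $|\gamma|-1$. It equals $\partial^\gamma\psi(x)$ when $\nabla\psi(x)=0$. Thus $\varepsilon^jG_j(x)$ is a finite sum of terms
$$\varepsilon^{d-1}\,b(\nabla\psi(x))\prod_{i=1}^d\varepsilon^{|\gamma_i|-2}\partial^{\gamma_i}\psi(x),\qquad d\ge1,\ |\gamma_i|\ge2,$$
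with $b$ smooth.

Replacing $\psi$ by $\tilde\psi$ changes each factor of the product by an element of $\mathfrak m^m$. It changes $b(\nabla\psi)$ by an element of $\mathfrak m^{m+1}$. Modulo $\mathfrak m^{m+1}$, only the terms with $d=1$ contribute, and in them $b(\nabla\psi)$ may be replaced by $b(0)$. By (12), their total contribution is $K_\varepsilon\Delta Q$. ∎

## 5. Proof of Theorem 2

Put $F=\nabla_xG$ and $D=\det D_xF$. Hats denote Taylor series. We use two published results.

* **Real Nullstellensatz for formal series** ([Me]; see also [R, Chapter IV]). Let $I\subset\mathbb R[[X_1,\dots,X_k]]$ be an ideal. Suppose $f(\gamma)=0$ for every $\gamma\in(t\mathbb R[[t]])^k$ on which $I$ vanishes. Then $f^{2q}+\sum g_i^2\in I$ for some $q\ge1$ and finitely many series $g_i$.
* **Semialgebraic curves** [BCR]. A bounded semialgebraic subset of $(0,\varepsilon_1)\times\mathbb R^n$ with finite fibres over $\varepsilon$ is, for small $\varepsilon$, a finite disjoint union of graphs of convergent real Puiseux series.

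We also need a form of Tougeron's implicit function theorem [T].

**Lifting.** Let $z(\tau)$ be smooth with $z(0)=0$. Suppose that $D(\tau^s,z(\tau))$ vanishes to exact order $d$, and that $F(\tau^s,z(\tau))=O(\tau^\ell)$ with $\ell>2d$. Then there is a smooth curve $x(\tau)=z(\tau)+O(\tau^{\ell-d})$ with $F(\tau^s,x(\tau))=0$.

To prove this, let $B=D_xF(\tau^s,z)$. By Cramer's rule, $\tau^dB^{-1}$ is smooth. Substituting $x=z+\tau^{\ell-d}w$ turns the equation into
$$w+\tau^dB^{-1}\big(\tau^{-\ell}F(\tau^s,z)+\tau^{\ell-2d}R(\tau,w)\big)=0,$$
with $R$ smooth. The ordinary implicit function theorem applies at $\tau=0$.

### Proof of (i)

Take finitely many distinct simple formal peaks, and truncate them at a high order. Lifting gives branches of zeros of $F$ that tend to $0$ and are distinct for small $\varepsilon$. Now apply Theorem 1.

### Proof of (ii)

Since $F=\nabla H+O(\varepsilon)$, every zero of $F$ near $P$ satisfies $|x|\le C\varepsilon^{1/a}$. These zeros lie well inside the ball $V_\varepsilon=\{|x|^{2a}\le\varepsilon\}$.

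Let $I\subset\mathbb R[[\tau,x]]$ be generated by $\hat D(\tau^2,x)$ and the components of $\hat F(\tau^2,x)$. Suppose $I$ vanishes on a formal arc with $\tau(t)\ne0$. After reparametrization, $\tau=\pm t^s$, and the arc is a formal peak that is not simple. There is no such peak. The Nullstellensatz therefore gives $\tau^{2q}+\sum g_i^2\in I$.

Truncating this identity gives, for every $K$,
$$\varepsilon^q\le C_K(|F|+|D|)+C_K(\sqrt\varepsilon+|x|)^K.$$
For large $K$, the last term can be absorbed on $V_\varepsilon$. So for small $\varepsilon$,
$$|F|+|D|\ge c\varepsilon^q\quad\text{on }V_\varepsilon. \tag{13}$$

Let $F^*$ be the Taylor polynomial of $F$ in $(\varepsilon,x)$ of degree $2a(2q+1)$. Then $\|F-F^*\|_{C^1(V_\varepsilon)}\le C\varepsilon^{2q+1}$. In particular, the zeros of $F^*$ in $V_\varepsilon$ also satisfy $|x|\le C\varepsilon^{1/a}$.

By (13), at a zero of either map in $V_\varepsilon$, both Jacobian matrices have inverses of norm $O(\varepsilon^{-q})$. Second derivatives are bounded. This has two consequences.

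* Distinct zeros of the same map are at least $c\varepsilon^q$ apart.
* By the contraction principle, each zero of one map is within $C\varepsilon^{q+1}$ of a zero of the other.

So $F$ and $F^*$ have the same finite number of zeros in $V_\varepsilon$, and all are nondegenerate.

The zeros of $F^*$ form a semialgebraic set. For small $\varepsilon$ they are therefore given by a fixed number $l$ of Puiseux series, analytic in $\tau=\varepsilon^{1/s}$ for some $s$. Thus $\mathcal N_\varepsilon(P)=l$.

Lift these branches, with $d\le sq$ and $\ell=s(2q+1)$. We obtain $l$ branches of zeros of $F$ that are smooth in $\tau$ and at least $c\varepsilon^q$ apart. Their Taylor series are $l$ distinct formal peaks. So $l\le\#\Xi(P)$, and (i) gives equality.

By Lemma 11, a change of $\psi$ of sufficiently high order preserves $F^*$, finite type and (13). It therefore preserves the count.

### Proof of (iii)

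Let $\psi_t=\psi+(t\cdot x)|x|^{2k+2}$. This changes $\nabla H$ by $O(|x|^{2k})$, so finite type persists. It suffices to consider $t$ in a fixed closed ball. Put
$$\ell=2k(n+2)+1,\qquad M=(n+2)\ell,\qquad \mathcal F(t,\varepsilon,x)=\nabla_x\sum_{j\le M}\varepsilon^jG_j[\psi_t](x).$$
The map $\mathcal F$ is smooth in all its variables.

We have $\Delta(x_i|x|^{2k+2})=c_kx_i|x|^{2k}$ with $c_k>0$. Lemma 11 holds for each $t$, with $m=2k+1$, so it may be differentiated in $t$. This gives
$$D_t\mathcal F=c_kK_\varepsilon\big(|x|^{2k}I+2k|x|^{2k-2}xx^{T}\big)+O\big((\varepsilon+|x|)^{2k+1}\big).$$
By positivity of $\rho$ and homogeneity, $K_\varepsilon|x|^{2k}\ge c(\varepsilon+|x|)^{2k}$. Hence, for a small fixed $r$, for $|x|\le r$ and for small $\varepsilon$,
$$v\cdot(D_t\mathcal F)v\ge c\varepsilon^{2k}|v|^2\qquad(v\in\mathbb R^n). \tag{14}$$

We now follow the usual proof of Sard's theorem. Let $\delta=\varepsilon^\ell$. Call $(t,x)$ *bad* if $|x|\le r$ and $|\mathcal F|+|\det D_x\mathcal F|\le\delta^{n+2}$. Let $B_\varepsilon$ be the compact set of those $t$ that occur in a bad pair.

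Cover $\{|x|\le r\}$ by $O(\delta^{-n})$ cubes of side $\delta$. Fix a bad pair $(t_0,x_0)$, and let $(t,x)$ be any bad pair with $x$ in the same cube. By (14), $|t-t_0|\le C\delta\varepsilon^{-2k}$. Since the determinant is small, there is a unit vector $v$ with $|v^TD_x\mathcal F(t_0,\varepsilon,x_0)|\le\delta$. Taylor's formula gives
$$|v^TD_t\mathcal F(t_0,\varepsilon,x_0)(t-t_0)|\le C\delta^2\varepsilon^{-4k}.$$
By (14) again, $t$ lies in a fixed slab of width $C\delta^2\varepsilon^{-6k}$. Summing over the cubes,
$$|B_\varepsilon|\le C\delta^{-n}(\delta\varepsilon^{-2k})^{n-1}\delta^2\varepsilon^{-6k}=C\varepsilon.$$

Suppose $\psi_t$ has a formal peak that is not simple. At a high truncation of it, $|\mathcal F|+|\det D_x\mathcal F|=O(\varepsilon^{M+1})$. Hence $t\in B_\varepsilon$ for all small $\varepsilon$. By Fatou's lemma, the set $\liminf_{j\to\infty}B_{1/j}$ has measure zero. ∎

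**Remark 12.** Let $P$ be any critical point, and let $T$ be the Taylor polynomial of $H$ of any degree $K\ge2$. The polynomial $T+\sum x_i^{K+1}$ has finitely many complex critical points, so it has finite type at $0$. The Laplacian maps homogeneous polynomials of degree $m+2$ onto those of degree $m$. By Lemma 11 at $\varepsilon=0$ and Borel's lemma, we can change $\psi$ at orders above $K+2$ so that this polynomial is the Taylor series of $H$. By (iii), every finite jet at a critical point is therefore the jet of a boundary to which (ii) applies.

**Remark 13.** Let $N\ge3$. Take a minimal graph over a small ball with $\nabla|A|^2\ne0$, for instance a suitable piece of a catenoid times $\mathbb R^{N-3}$. For small $\delta>0$, the implicit function theorem for the Dirichlet problem gives a nearby graph with $H=-\delta\exp(-1/|x|^2)$. Complete it to a smooth domain, and let $P$ be the point over $x=0$.

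Then $P$ is an isolated critical point. Since $\hat F=\varepsilon(\beta\nabla|A|^2(P)+\cdots)$, we have $\Xi(P)=\emptyset$. But $P$ is a strict local maximum of $H$, so $\mathcal N_\varepsilon(P)\ge1$ by Theorem 1. Thus (ii) fails without finite type.

## 6. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3(a).** Rigid motions act transitively on hyperplanes, spheres and round cylinders. So $\hat G[\psi_0]$ does not depend on $x$. Put $h=\Delta Q$. Lemma 11 gives
$$G(\varepsilon,x)=g_0(\varepsilon)+K_\varepsilon h(x)+R(\varepsilon,x), \tag{15}$$
where $R$ is smooth and vanishes to order $m+1$ at the origin. The polynomial $K_\varepsilon h(x)$ is homogeneous of degree $m$ in $(\varepsilon,x)$. By (11),
$$\varepsilon^{1-m}(\nabla_xG)(\varepsilon,\varepsilon y)\longrightarrow\nabla K_1h(y)=C_0^{-1}\mathcal L_Q(y)\quad\text{in }C^1_{\rm loc}. \tag{16}$$
Stable zeros persist under uniform convergence by definition. This proves the first assertion.

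If $\nabla h\ne0$ away from $0$, then (15) gives
$$|\nabla_xG|\ge c|x|^{m-1}-C\varepsilon(\varepsilon+|x|)^{m-2}-C(\varepsilon+|x|)^m.$$
So all critical points near $P$ satisfy $|x|\le C\varepsilon$. The zero set of $\mathcal L_Q$ is bounded for the same reason. If these zeros are nondegenerate, (16) and the inverse function theorem give the exact count. ∎

Comparing lowest order terms in (15) shows that, under these hypotheses, each formal peak has the form $\varepsilon y+\cdots$ with $\mathcal L_Q(y)=0$, and is simple. So the hypotheses of the exact count in [GN] imply those of Theorem 2(ii).

**Proof of Theorem 3(b).** We have $\nabla G=\nabla H+\varepsilon\nabla G_1+O(\varepsilon^2)$ and $\nabla G_1(P)=\beta\nabla|A|^2(P)$. Critical points near $P$ therefore satisfy $|w|^{m-1}+|z|\le C\varepsilon$.

Since $\beta>0$, we may put $\beta\varepsilon=t^{m-1}$, $w=ty$ and $z=t^{m-1}\tilde z$, with $t>0$. The critical points then lie in a bounded set of $(y,\tilde z)$. The map $t^{1-m}\nabla_{w,z}G$ extends smoothly to $t=0$, where it equals
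$$\big(\nabla h(y)+v,\ \nabla B(\tilde z)+\nabla_z|A|^2(P)\big).$$
The zeros of this map are nondegenerate and correspond bijectively to the solutions of $\nabla h(y)=-v$. The implicit function theorem and Theorem 1 finish the proof. ∎

**Proof of Corollary 4.** Let $\psi_0$ describe the osculating circle at $P$, or the tangent line if $H(P)=0$. Lemma 11 at $\varepsilon=0$ shows that $\psi-\psi_0=bx^{m+2}+O(|x|^{m+3})$ with $b\ne0$. By (11), $\mathcal L_Q(y)$ is a nonzero multiple of
$$\int_{\mathbb R}\rho(t)(y+t)^{m-1}\,dt.$$
For odd $m$, this is positive. For even $m$, it vanishes at $0$ and has positive derivative everywhere. Theorem 3(a) gives the local count.

On an analytic boundary with no circular component, $H$ has finitely many critical points, all of finite order. Those of even order are exactly the local extrema. By Theorem 1, all peaks approach critical points of $H$. Summing the local counts gives the global formula. ∎

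## 7. Proof of Theorem 5

**The upper bound.** If $\mu<\infty$, the Jacobian ideal of $H$ contains a power of the maximal ideal. So $P$ has finite type, and the zeros of $F(\varepsilon,\cdot)$ near $P$ tend to $P$.

Extend $G$ smoothly to negative $\varepsilon$. Choose polynomials $e_1,\dots,e_\mu$ that form a basis of $\mathbb R[[x]]/(\nabla H)=\mathbb R[[\varepsilon,x]]/(\varepsilon,\hat F)$. The Malgrange preparation theorem [Ma] states that every smooth germ $f(\varepsilon,x)$ at the origin can then be written as
$$f=\sum_{i=1}^\mu a_i(\varepsilon)e_i(x)+\sum_{j=1}^nb_j(\varepsilon,x)F_j(\varepsilon,x),$$
with $a_i,b_j$ smooth.

Apply this to the finitely many monomials in $x$ of degree at most $\mu$. For small $\varepsilon$, their restrictions to the zeros of $F(\varepsilon,\cdot)$ near $P$ span a space of dimension at most $\mu$. But polynomials of degree at most $\mu$ take arbitrary values at any $\mu+1$ distinct points. So there are at most $\mu$ zeros.

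**Sharpness.** Put $m=\mu+1\ge3$, and write $x=(s,z)\in\mathbb R\times\mathbb R^{n-1}$. Start from the ellipsoid
$$s^2+2|z|^2+(x_N-1)^2<1,\qquad P=0,\qquad\psi_0=1-\sqrt{1-s^2-2|z|^2}.$$
Its mean curvature is $2n-1-(2n+3)|z|^2+O(|x|^4)$. By rotational symmetry in the $(s,x_N)$ plane, $\hat G[\psi_0](\varepsilon,s,0)$ does not depend on $s$.

Choose a polynomial $\pi(s)$ of degree $m$, with the parity of $m$ and negative leading coefficient, such that $\pi'$ has exactly $l$ real zeros, all simple. This is possible because $l\equiv\mu\pmod2$.

For $0\le2i\le m$, the polynomial
$$K_1(s^{m-2i}z_1^{2i})\big|_{z=0}=\frac1{C_0}\int\rho(y)(s+y_1)^{m-2i}y_2^{2i}\,dy$$
has degree exactly $m-2i$ and the parity of $m$. Hence there is $h=\sum_ia_is^{m-2i}z_1^{2i}$ with $K_1h(s,0)=\pi(s)$. Its coefficient $a_0$ is negative.

Choose a homogeneous polynomial $Q(s,z_1)$, even in $z_1$, with $\Delta Q=h$. Replace $\psi_0$ by $\psi_0+\zeta(|x|/r)Q$. The change is $O(r^m)$ in $C^2$, so for small $r$ the domain is still convex with positive principal curvatures. It is also symmetric under $z\mapsto-z$.

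Thus $G$ is even in $z$, and $D_z^2G$ is negative definite near $(0,P)$. All critical points near $P$ therefore have $z=0$, and they are exactly the critical points of $s\mapsto G(\varepsilon,s,0)$. By Lemma 11,
$$G(\varepsilon,s,0)=g_0(\varepsilon)+\varepsilon^m\pi(s/\varepsilon)+R(\varepsilon,s),$$
where $R$ is smooth and vanishes to order $m+1$. The argument following (15), in one variable, gives exactly $l$ critical points.

Finally, $H$ is even in $z$, $D_z^2H(P)<0$, and $H(s,0)=H(P)+a_0s^m+O(|s|^{m+1})$. So the Jacobian ideal of $H$ is $(z_1,\dots,z_{n-1},s^\mu)$, and the Milnor number is $\mu$. If $\mu$ is odd, then $m$ is even and $P$ is a strict local maximum. ∎
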